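\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Der}{Der}
\newcommand{\HH}{\mathcal H}
\newcommand{\LDTR}{\textup{LDT}$^{\textup R}$}
\newcommand{\cl}[1]{\textup{#1}}
\newcommand{\gcl}[1]{\textup{#1}_{\textup g}}

\title{Tree Grammars with Copying:\\ Lexicalization and Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong lexicalization is studied for tree grammars that can copy. Every finitely ambiguous parallel multiple context-free tree grammar can be lexicalized, as conjectured by Engelfriet, Maletti, and Maneth. This fails when parameters may be copied: some finitely ambiguous IO context-free tree language has no lexicalized grammar, even if both kinds of copying are allowed. It becomes true again for compositions. A tree language in the hierarchy of deterministic macro tree transducers is generated by a lexicalized composition if and only if it is finitely ambiguous, and this is decidable. All inclusions between the twelve classes obtained by restricting multiplicity, parallelism, and parameters are determined. Every recursively enumerable tree relation is the composition of two multiple context-free tree transductions.
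\end{abstract}

\section{Introduction}

A grammar is \emph{lexicalized} if each of its rules is anchored by a lexical symbol. Such a grammar is \emph{finitely ambiguous}: it assigns only finitely many trees to a string. The problem of \emph{strong lexicalization}~\cite{Sch} asks for the converse. Given a finitely ambiguous grammar, is there a lexicalized grammar of the same kind for the same tree language? The answer is negative for tree adjoining grammars~\cite{KS}. It is positive for linear context-free tree grammars with lexical symbols of rank~0~\cite{ME}, and for second-order abstract categorial grammars in which every constant is lexical~\cite{KY}. Engelfriet, Maletti, and Maneth~\cite{EMM} proved it for multiple context-free tree grammars (MCFTGs) and arbitrary sets of lexical symbols.

None of these grammars can copy. In the last part of~\cite{EMM} two kinds of copying are added to the MCFTG. In a \emph{parallel} grammar (PMCFTG), modelled on~\cite{SMFK}, a rule may use the result of a subderivation several times. In a \emph{general} grammar (gMCFTG, see also~\cite{BKS}) it may use a parameter several times. With both features (gPMCFTG) one obtains exactly the images of the regular tree languages under deterministic macro tree transducers. It is conjectured in~\cite{EMM} that PMCFTGs can be lexicalized, and the question is left open for general grammars.

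We answer these questions, and then the corresponding question for arbitrary compositions of deterministic macro tree transducers. The conjecture is true (Theorem~\ref{thm:parallel}). General grammars cannot be lexicalized, and the counterexample is an ordinary IO context-free tree language (Theorem~\ref{thm:general}). Our main result is that the obstacle disappears in the hierarchy as a whole (Theorem~\ref{thm:main}). We present a composition as a \emph{tower} of grammars, each generating derivation trees of the previous one. A tower is lexicalized if each rule of its last grammar contains a rule of the previous grammar, which contains a rule of the one before, and so on down to a lexical symbol. Finite ambiguity is decidable for all languages of the hierarchy, and it holds exactly when a lexicalized tower exists. This covers every level of the IO hierarchy~\cite{Dam}. The result cannot be extended to OI context-free tree languages.

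The counting argument behind the negative result also settles the questions of~\cite{EMM} about generative power. Copying of parameters cannot simulate parallel copying, not even that of a top-down tree transducer (Theorem~\ref{thm:pmrt}). The two kinds of copying together cannot simulate multiplicity (Theorem~\ref{thm:mrt}). This completes the inclusion diagram of the twelve classes considered there.

Several ideas are taken from earlier work. Passing a lexical symbol upwards in a derivation, by cutting a tree at that symbol, is the method of~\cite{ME,EMM}. Removing unproductive steps from a composition, starting at its output, is used in~\cite{EIM} to bound the size of intermediate results. The principle that duplicating something productive is itself productive underlies the type system of Parys~\cite{Par}. Forcing a derivation to be essentially a path is the method of the copying theorems of~\cite{ES}, and Lemma~\ref{lem:monic} plays the role of the fact that some context-free languages are not EDT0L~\cite{ER}.

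Section~\ref{sec:prelim} fixes terminology and Section~\ref{sec:nf} provides three normal forms. Section~\ref{sec:lex} contains the three theorems on lexicalization, and Section~\ref{sec:sep} the separations. Section~\ref{sec:trans} answers the two questions of~\cite{EMM} on translations, for which classical arguments suffice.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and substitution}

Alphabets are finite and ranked. A \emph{pattern} of rank~$k$ is a tree with variables $x_1,\dots,x_k$, each of which occurs at least once. It is \emph{linear} if each occurs exactly once. We write $|t|$ for the number of nodes of~$t$, and $|t|_\Delta$ for the number of nodes with a label in~$\Delta$.

A (second-order) substitution replaces symbols~$f$ by patterns~$t_f$ of the same rank. Substitution is associative. Suppose that no~$t_f$ equals~$x_1$, and regard an unchanged symbol as a pattern with one nonvariable node. The result for $u=f(u_1,\dots,u_k)$ is~$t_f$ with the results for $u_1,\dots,u_k$ as \emph{arguments}. The nonvariable nodes of this~$t_f$ form a \emph{copy} of~$t_f$ that \emph{belongs to} the root of~$u$. Continuing inside the arguments, we partition the nonvariable nodes of the result into copies. Each nonvariable node of~$u$ has at least one copy. A copy is connected, the trees hanging below it are among its $k$~arguments, and the subtree at its root depends only on the node to which it belongs.

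Let $t$ be a linear pattern and $Z$ a set of its nonvariable nodes. To \emph{split $t$ at~$Z$}, cut it directly above and below every node of~$Z$. This leaves one piece at the top, and one for each argument position of each node of~$Z$. A piece is a linear pattern. Its variables stand for the variables of~$t$ and the nodes of~$Z$ directly beneath it, and an empty piece is~$x_1$. Replacing the pieces by new symbols, numbered in pre-order, gives the \emph{skeleton}. Substituting the pieces into the skeleton gives back~$t$. There are finitely many skeletons for a given rank of~$t$, size of~$Z$, and alphabet of labels of~$Z$.

\subsection{Grammars}

\begin{definition}
A \emph{grammar}~$G$ has an alphabet~$\Sigma$ of terminals, finitely many nonterminals, and finitely many rules. Each nonterminal has a nonempty list of ranked \emph{components}. The initial nonterminal~$S$ has one component, of rank~0. A rule has the form
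\[ A\to(u_1,\dots,u_m)\,[B_1,\dots,B_k], \]
where $A$ has $m$ components and the \emph{children} $B_i$ are nonterminals other than~$S$. The components of the children are regarded as distinct symbols, even if some~$B_i$ are equal. Each~$u_j$ is a pattern over~$\Sigma$ and these symbols, with the rank of the $j$-th component of~$A$. Every component of every child occurs in $(u_1,\dots,u_m)$.
\end{definition}

A grammar is \emph{linear} if all~$u_j$ are linear. It is \emph{nonparallel} if in each rule each component of each child occurs exactly once. Up to notation, grammars are the gPMCFTGs of~\cite{EMM}. The linear ones are the PMCFTGs, the nonparallel ones are the gMCFTGs, and those with both properties are the MCFTGs. The \emph{multiplicity}~$\mu$ is the largest number of components of a nonterminal, and the \emph{width}~$\theta$ is the largest rank of a component. A grammar is \emph{monic} if no rule has more than one child. In examples we omit the list of children and distinguish different children by primes.

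Rules have names, and they form an alphabet in which the rank of a rule is its number of children. A \emph{derivation} of~$A$ is a tree $d=\rho(d_1,\dots,d_k)$, where $\rho$ is a rule as above and $d_i$ is a derivation of~$B_i$. Its \emph{value} $\val(d)$ is obtained from $(u_1,\dots,u_m)$ by substituting the values of $d_1,\dots,d_k$. The set of derivations of~$S$ is $\Der(G)$, and $L(G)=\val(\Der(G))$. We discard all nonterminals other than~$S$, and all rules, that are not used in $\Der(G)$.

A \emph{partial} derivation may have open leaves, labeled by nonterminals. Evaluating it gives a \emph{derived rule} whose children are the open leaves. Let $v$ be a node of $d\in\Der(G)$, and let $d_v$ be the subderivation at~$v$. Replacing $d_v$ by an open leaf and evaluating gives a tree~$C_v$, the \emph{context} of~$v$. We have $\val(d)=C_v[\val(d_v)]$.

Let $\Delta\subseteq\Sigma$ be a set of \emph{lexical} symbols. A tree language is \emph{finitely $\Delta$-ambiguous} if, for each~$n$, it has finitely many trees~$t$ with $|t|_\Delta=n$. Let $\Delta_G$ be the set of rules of~$G$ that contain a lexical symbol. The grammar is \emph{$\Delta$-lexicalized} if all its rules are in~$\Delta_G$, except possibly rules for~$S$ without children. Since nothing is deleted in a substitution, every derivation~$d$ satisfies
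\begin{equation}\label{eq:count}
 |\val(d)|_\Delta\ \ge\ |d|_{\Delta_G}.
\end{equation}

\subsection{The macro tree transducer hierarchy}

Let $\HH_0$ be the class of regular tree languages. Let $\HH_{n+1}$ consist of the images of languages in~$\HH_n$ under total deterministic macro tree transducers (DMTs). An \LDTR\ transduction is a partial function computed by a linear deterministic top-down tree transducer with regular look-ahead~\cite{Eng}. Such transductions are closed under composition, and they include the deterministic bottom-up and top-down finite-state relabelings. We use the following known facts, all of which are effective.

\begin{proposition}\label{pro:known}\leavevmode
\begin{enumerate}
\item[(1)] Each $\HH_n$ is closed under \LDTR\ transductions \textup{\cite{Eng,EV,EM02}}.
\item[(2)] Every DMT is equivalent to a DMT with regular look-ahead in which each rule uses all its parameters \textup{\cite[Lemma~6.6]{EM99}}.
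\item[(3)] For every grammar~$G$ there is a DMT that computes $\val$ on $\Der(G)$ \textup{\cite[Section~10]{EMM}}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:present}
For every $L\in\HH_{n+1}$ one can construct a grammar~$G$ and a language $K\in\HH_n$ such that $K\subseteq\Der(G)$ and $L=\val(K)$.
\end{lemma}

\begin{proof}
This is the construction of~\cite[Section~10]{EMM}. Let $L=M(K_0)$ with $K_0\in\HH_n$ and $M$ as in Proposition~\ref{pro:known}(2). We may assume that the initial state is used at the root only. The nonterminals are the nonempty sets of states, with their elements as components. For each such set, input symbol, and look-ahead information, one rule of~$G$ lists the corresponding right-hand sides of~$M$. It has one child for every input subtree on which a state is called, namely the set of states called there. An \LDTR\ transduction maps each input tree~$s$ to a derivation with value~$M(s)$. Let $K$ be the image of~$K_0$.
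\end{proof}

\section{Normal forms}\label{sec:nf}

A grammar~$G'$ is a \emph{refinement} of~$G$ if a value-preserving \LDTR\ transduction maps $\Der(G)$ onto $\Der(G')$. By Proposition~\ref{pro:known}(1), the grammar of Lemma~\ref{lem:present} may be replaced by any refinement. The simplest refinements \emph{record} finite information about a subderivation, computed bottom-up, in its nonterminal. Nothing is recorded in~$S$.

A grammar is \emph{nonerasing} if no~$u_j$ in a rule equals~$x_1$. Then no component of a value equals~$x_1$.

\begin{lemma}\label{lem:nonerasing}
Every grammar has a nonerasing refinement. The construction does not increase multiplicity or width, and it preserves the properties of being linear, nonparallel, and monic.
\end{lemma}

\begin{proof}
Record which components have the value~$x_1$. In each rule, substitute~$x_1$ for these components of the children, and drop the components of the left-hand side that become~$x_1$. Drop a child, with its subderivation, if it has no component left.
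\end{proof}

\begin{lemma}\label{lem:finite}
Every grammar has a refinement in which each tree is the value of only finitely many derivations.
\end{lemma}

\begin{proof}
Assume that the grammar is nonerasing. Call a rule \emph{idle} if it has exactly one child, contains no terminal, and contains each component of the child exactly once. In the derived rule of a chain of idle rules, each component of the child occurs in just one pattern, and at most once on each path of that pattern. This follows by induction on the length of the chain. Hence these patterns have bounded height, and there are finitely many such derived rules.

Merge every maximal chain of idle rules with the rule below it. A linear top-down transducer can do this by keeping the derived rule of the chain in its state. Now count the nonvariable nodes of values. An idle rule does not decrease their number. For any other rule the value has strictly more of them than the value of each child. So the height of a new derivation is at most the size of its value.
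\end{proof}

Let $\mathcal A$ be a total deterministic bottom-up tree automaton over~$\Sigma$ with state set~$Q$. A grammar is \emph{$\mathcal A$-typed} if each component, except that of~$S$, has fixed argument states and a fixed result state, and every~$u_j$ respects them. This means the following. Give the variables of~$u_j$ the argument states of the $j$-th component, and compute states bottom-up. Then each occurrence of a component has its prescribed argument states, and the root has the prescribed result state. Consequently, in any derivation in $\Der(G)$, all output nodes produced by a given terminal position of a rule receive the same transition of~$\mathcal A$.

\begin{lemma}\label{lem:typed}
Every grammar has an $\mathcal A$-typed refinement whose derivations are obtained by an injective relabeling. Each new rule consists of indexed copies of the patterns of the old rule, at least one for each pattern.
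\end{lemma}

\begin{proof}
A pattern of rank~$k$ induces a mapping $Q^k\to Q$. First record these mappings for all components. Then assign to each node of a derivation, top-down, a set of pairs $(j,\vec q\,)$ consisting of a component and a vector of argument states. The root gets the only possible pair. For each pair $(j,\vec q\,)$ of a node, take a copy of~$u_j$, compute its states from~$\vec q$ and the recorded mappings, and index each occurrence of a component by the states of its arguments. The indexed components so obtained are the pairs of the children. The pairs of a node are the components of its new nonterminal. By induction, every component receives at least one index, and indexing does not change its value.
\end{proof}

\section{Lexicalization}\label{sec:lex}

\subsection{Parallel grammars}

In~\cite{EMM} a nonterminal withholds at most one lexical symbol for use higher up. We withhold one in \emph{every} component that has one. A rule that duplicates such a component then receives two symbols from it. Rules that receive no more than they must pass on are merged into the rules above them.

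\begin{theorem}\label{thm:parallel}
For every PMCFTG~$G$ with finitely $\Delta$-ambiguous language one can construct a $\Delta$-lexicalized PMCFTG~$G'$ with $L(G')=L(G)$. Its width is at most $\theta+1$ and its multiplicity is at most $\mu\cdot(1+r_\Delta)$, where $r_\Delta$ is the largest rank in~$\Delta$.
\end{theorem}

\begin{proof}
Assume that $G$ is nonerasing. Record which components have a value containing a lexical symbol, and call them \emph{lexical}. An \emph{item} of a pattern is an occurrence of a lexical symbol or a lexical component. In a rule for $A\ne S$, the pattern~$u_j$ has an item if and only if the $j$-th component of~$A$ is lexical. The rule is \emph{neutral} if no~$u_j$ has more than one item. Since all patterns are linear, substituting a neutral rule for a child does not change the number of items of any pattern.

A \emph{neutral fragment} is a partial derivation built from neutral rules, in which every open leaf has a lexical component. It may consist of a single open leaf. Its derived rule is neutral, so it has at most $\mu$ open leaves.

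We claim that the neutral fragments have finitely many derived rules. Otherwise infinitely many of these rules have the same left-hand side~$A$ and the same children. Fix a derivation for each child, and let $m\ge1$ bound the number of lexical symbols in their values. Fix also a context~$C$ for~$A$. Each of the derived rules gives a value of~$A$ with at most $m$ lexical symbols per component. By linearity it gives a tree of~$L(G)$ with at most $m\cdot|C|$ lexical symbols. Since $G$ is nonerasing, this tree is at least as large as each pattern of the derived rule. That contradicts finite ambiguity and proves the claim. The finite set of derived rules can be computed by saturation.

Cut every derivation above each node with a nonneutral rule. Each part consists of one rule, nonneutral or for~$S$, with a neutral fragment at every child. The derived rules of all possible parts form a linear grammar~$G_1$ equivalent to~$G$. In~$G_1$ every child has a lexical component, and every rule for $A\ne S$ has a pattern with at least two items.

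A nonterminal of~$G'$, other than~$S$, is a nonterminal of~$G_1$ together with a skeleton for each lexical component. The skeleton has the rank of that component and exactly one lexical node. The new components are the nonlexical components and the new symbols of the skeletons. Take a rule of~$G_1$ and any choice of skeletons for its children. Substitute the skeletons for the lexical components, which turns every item into exactly one lexical symbol. If the rule is for~$S$, the result is a rule of~$G'$. Otherwise split each pattern that has a lexical symbol at the first such symbol. The resulting skeletons determine the left-hand side of a rule of~$G'$. The pieces and the unsplit patterns form its right-hand side.

The skeletons are determined bottom-up, so the derivations of $G_1$ and~$G'$ correspond one-to-one. By induction and associativity, substituting the new value of a subderivation into its skeletons gives the old value. Hence $L(G')=L(G)$. Every rule for $A\ne S$ keeps a lexical symbol, because one of its patterns had two. Every rule for~$S$ with a child contains the lexical symbol of a skeleton. Finally, a pattern of rank~$k$ is split into at most $1+r_\Delta$ pieces of rank at most $k+1$.
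\end{proof}

\subsection{The hierarchy}

\begin{definition}
A \emph{tower} of height~$n$ is a sequence $(G_1,\dots,G_n)$ of grammars in which the terminals of~$G_{i+1}$ are the rules of~$G_i$. Put $K_n=L(G_n)$. For $i<n$ we require $K_{i+1}\subseteq\Der(G_i)$ and put $K_i=\val(K_{i+1})$. The tower generates~$K_1$.

Let $\Delta_1=\Delta$ and $\Delta_{i+1}=(\Delta_i)_{G_i}$. The tower is \emph{$\Delta$-lexicalized} if $G_n$ is $\Delta_n$-lexicalized.
\end{definition}

By Proposition~\ref{pro:known}(3) and Lemma~\ref{lem:present}, the towers generate exactly the languages in $\bigcup_n\HH_n$. Height~1 gives the usual notion of a lexicalized grammar. In a lexicalized tower of any height, the rules of~$G_n$ are anchored in the same sense as in a lexicalized grammar: each application produces an occurrence of a lexical symbol of its own. Indeed, by~\eqref{eq:count}, a derivation of~$G_n$ that leads to the tree~$t$ has at most $\max(1,|t|_\Delta)$ nodes. So the generated language is finitely ambiguous.

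The proof of Theorem~\ref{thm:parallel} does not extend, because a rule that copies a parameter cannot reach the lexical symbols inside the argument. We therefore let the rule issue a \emph{marker}, which is a claim to one lexical symbol below it. A second grammar redeems the markers. For this grammar to be finite, every subtree must have at least as many lexical symbols as markers, and only boundedly many more.

\begin{lemma}\label{lem:step}
Given $L\in\HH_{n+1}$ and~$\Delta$, one can construct an MCFTG~$P$, a grammar~$G$, and a language $K\in\HH_n$ with the following properties.
\begin{enumerate}
\item[(1)] $K\subseteq\Der(G)$, $\;\val(K)\subseteq\Der(P)$, and $L=\val(\val(K))$.
\item[(2)] $L$ is finitely $\Delta$-ambiguous if and only if $K$ is finitely $(\Delta_P)_G$-ambiguous.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\ge1$ bound the ranks in~$\Sigma$. By Lemmas~\ref{lem:present} and~\ref{lem:finite} we have $L=\val(K_0)$, where $K_0\in\HH_n$ and $K_0\subseteq\Der(G_0)$, and each tree has finitely many derivations in~$G_0$. By Lemma~\ref{lem:typed} we may assume that $G_0$ is typed for the automaton that assigns state~1 to trees with a lexical symbol and state~0 to all others.

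The \emph{sources} of a terminal node in a rule are its children of state~1, together with the node itself if it is lexical. The \emph{weight} $w(t)$ of a component~$t$ of a value is the number of occurrences in~$t$ of lexical symbols and of variables of state~1.

\smallskip\noindent\emph{Markers.}
Let $\bullet$ be a new nonlexical symbol of rank~1. We record bottom-up which components are \emph{rich}. Suppose that this is known for the children of a rule. In each pattern~$u_j$ insert
\begin{itemize}
\item $k-1$ markers directly above each terminal node with $k\ge2$ sources, and
\item one marker directly above each occurrence of a rich component.
\end{itemize}
Call the result~$u_j^\bullet$. If the rule is not for~$S$, the $j$-th component of its left-hand side is rich if and only if $u_j^\bullet$ contains a marker. In that case delete one marker that has no marker above it. This defines a grammar~$G^\bullet$. We identify its derivations with those of~$G_0$. Erasing the markers from a value of~$G^\bullet$ gives the value in~$G_0$. A rule of~$G^\bullet$ is \emph{active} if it contains a marker.

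The \emph{balance} of a tree~$s$ is $|s|_\Delta-|s|_{\{\bullet\}}$. The tree is \emph{tidy} if all its subtrees have a balance in $\{0,\dots,r+1\}$. It is \emph{settled} if it is tidy and its balance equals its state.

\smallskip\noindent\emph{Claim 1.} Let $t$ be a component of a value of a nonterminal $A\ne S$ of~$G^\bullet$.
\begin{enumerate}
\item[(a)] If the component is not rich, then $t$ has no marker and $w(t)\le1$.
\item[(b)] If it is rich, then applying~$t$ to settled trees of the prescribed states gives a tidy tree of balance~2.
\end{enumerate}
Moreover, all trees of $L(G^\bullet)$ are tidy.

\smallskip
We use induction on the derivation. If $u_j^\bullet$ has no marker, then its terminals have at most one source and its components have weight at most~1. This gives~(a).

Now substitute settled trees of the prescribed states for the variables of~$u_j^\bullet$. We show bottom-up that each subtree of~$u_j$, together with the markers inserted in it and directly above it, evaluates to a settled tree. A terminal with $k$ sources has balance $k\le r+1$, and if $k\ge2$ its markers lower the balance to~1. A rich component has balance~2, and its marker lowers that to~1. For any other component the assertion follows from~(a). For the rules of~$S$ this already proves the last statement of the claim.

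For~(b), consider the deleted marker. The subtree below it has state~1. Each node above it is a terminal with only one source, or a component that is not rich. By~(a), such a component uses the argument in question exactly once, and it contains no other lexical material. So the deletion removes exactly one marker from the evaluated tree. It raises the balance from 1 to~2 along one path to the root, and changes no other balance. This proves Claim~1.

\smallskip\noindent\emph{Claim 2.} There is a constant~$c$ such that $|\val(d)|_\Delta\le(r+1)^{c^m}$ whenever $d\in\Der(G^\bullet)$ has at most $m$ nodes with active rules.

\smallskip
Let $c\ge1$ bound the sizes of the patterns in the rules. Consider a node of~$d$, and let $W\ge r+1$ bound the weights of the components of its children. Each node of~$u_j$ multiplies the largest weight of its arguments (taken to be at least~1) by at most~$W$. So the new weights are at most~$W^c$. If the rule is not active, then $u_j^\bullet$ has at most one marker. Without a marker the weight is at most~1. Otherwise the marker stands above a terminal with two sources or above a rich component, whose arguments have weight at most~1. The weight at that node is at most~$W$, and the nodes above it leave the weight unchanged. Thus the bound~$W$ has to be raised only at active rules, which proves Claim~2.

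\smallskip\noindent\emph{Redeeming the markers.}
The nonterminals of~$P$ are $S$ and the skeletons of rank~0 that result from splitting at no more than $r+1$ lexical nodes. The components of a skeleton are its new symbols. There are three kinds of rules.
\begin{itemize}
\item Let $\sigma\in\Sigma$ have rank~$k$, and let $T_1,\dots,T_k$ be skeletons such that $\sigma(T_1,\dots,T_k)$ has at most $r+1$ lexical nodes. Split this tree at all its lexical nodes, with skeleton~$T$. The rule $\langle\sigma,T_1,\dots,T_k\rangle$ is $T\to(\text{pieces})\,[T_1,\dots,T_k]$.
\item Let $T_1$ have a lexical node. Split it at all its lexical nodes except the first, with skeleton~$T$. The rule $\langle\bullet,T_1\rangle$ is $T\to(\text{pieces})\,[T_1]$. It contains a lexical symbol.
\item For each skeleton~$T$, the rule $\langle T\rangle$ for~$S$ has the child~$T$ and the tree~$T$ as its pattern.
\end{itemize}
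This grammar is linear and nonparallel. Its rules of the first two kinds are the transitions of a deterministic bottom-up automaton~$\mathcal A$ over $\Sigma\cup\{\bullet\}$, which we complete by a sink state.

Let $s$ be tidy. By induction on~$s$, the automaton reaches a skeleton~$T$ whose number of lexical nodes is the balance of~$s$. Labeling the nodes of~$s$ by the transitions used gives a derivation of~$T$. Substituting the value of this derivation into~$T$ gives~$s$ without its markers.

Apply Lemma~\ref{lem:typed} to $G^\bullet$ and~$\mathcal A$, and let $K$ be the image of~$K_0$. In each rule, replace every terminal by the transition used there. By Claim~1 the sink state does not occur. In each rule for~$S$, put $\langle T\rangle$ on top of the pattern, where $T$ is the state of its root. The resulting grammar~$G$ satisfies~(1).

It remains to prove~(2). If $K$ is finitely ambiguous, then so is~$L$, by two applications of~\eqref{eq:count}. Conversely, let $L$ be finitely ambiguous. Every rule of~$G$ that comes from an active rule contains some $\langle\bullet,T_1\rangle$, so it is in $(\Delta_P)_G$. Consider the derivations in~$K$ with a given number of nodes labeled in $(\Delta_P)_G$. By Claim~2 they lead to trees of~$L$ with boundedly many lexical symbols. There are finitely many such trees, and each of them comes from finitely many derivations.
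\end{proof}

\begin{example}
Consider the rules $S\to A(a)$, $A(x_1)\to A(A(x_1))$, and $A(x_1)\to\sigma(x_1,x_1)$, with $\Delta=\{a\}$. The second rule has one child and no terminal. The component~$A$ is always rich, and the rules of~$G^\bullet$ are
\[ S\to\bullet(A(a)),\qquad A(x_1)\to A(\bullet(A(x_1))),\qquad A(x_1)\to\sigma(x_1,x_1). \]
The third rule has given up its marker. The second rule receives two, keeps one, and passes one on.
\end{example}

\begin{theorem}\label{thm:main}
It is decidable for $L\in\HH_n$ and~$\Delta$ whether $L$ is finitely $\Delta$-ambiguous. If it is, one can construct a $\Delta$-lexicalized tower of height $2n+1$ that generates~$L$. Thus the lexicalized towers generate exactly the finitely ambiguous languages in $\bigcup_n\HH_n$.
\end{theorem}

\begin{proof}
We use induction on~$n$. A regular tree language is generated by an MCFTG. For MCFTGs finite ambiguity is decidable~\cite[Section~4.2]{EMM}, and Theorem~\ref{thm:parallel} gives a tower of height~1. For $L\in\HH_{n+1}$, Lemma~\ref{lem:step} reduces the decision to $K\in\HH_n$. If $(G_1,\dots,G_{2n+1})$ is a $(\Delta_P)_G$-lexicalized tower for~$K$, then $(P,G,G_1,\dots,G_{2n+1})$ is a $\Delta$-lexicalized tower for~$L$.
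\end{proof}

Since the derivations of a lexicalized tower have linear size, we obtain a gap for ambiguity that is the same on all levels of the hierarchy.

\begin{corollary}\label{cor:gap}
If $L\in\HH_n$ is finitely $\Delta$-ambiguous, then it has $2^{O(m)}$ trees with $m$ lexical symbols.
\end{corollary}

Consider the context-free tree grammar with the rules $S\to A(B)$, $A(x_1)\to b(A(\sigma(x_1,x_1)))$, $A(x_1)\to x_1$, $B\to c$, and $B\to e$. In the OI mode it generates exactly $2^{2^m}$ trees with $m$ occurrences of~$b$. So its language is finitely $\{b\}$-ambiguous, but no grammar with linear-size derivations can generate it. In this sense Theorem~\ref{thm:main} cannot be extended to OI languages.

\subsection{General grammars}

We now show that a single grammar does not suffice in Theorem~\ref{thm:main}, already for $n=1$. The tool is a family of trees that cannot be generated along a path.

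Let $\Omega=\{\omega,\gamma,\sigma\}$ consist of three binary symbols, and let $s$ be a tree without them. For $H\ge1$ choose distinct numbers~$n_p$ for the words $p\in\{1,2\}^*$ of length at most~$H$. Call $p$ \emph{inner} if it is shorter than~$H$. Put
\[ t_p=\omega\bigl(s,\gamma(s,\dots\gamma(s,\sigma(t_{p1},t_{p2}))\dots)\bigr) \]
with $n_p$ occurrences of~$\gamma$, where $t_{p1}=t_{p2}=s$ if $p$ is not inner. The $n_p+2$ displayed nodes form the \emph{block} of~$p$. A tree is \emph{$H$-wide} if it has such a subtree~$t_\varepsilon$ and no symbol of~$\Omega$ elsewhere. The label sequence of a block occurs on only one path of an $H$-wide tree. Hence the subtree at any node of an inner block occurs only once, since it contains a whole block.

\begin{lemma}\label{lem:monic}
A monic grammar generates $H$-wide trees for only finitely many~$H$.
\end{lemma}

\begin{proof}
Assume that the grammar is nonerasing, and let $c$ bound the total size of the patterns of a rule. Let $v_0,\dots,v_n$ be the nodes of a derivation of an $H$-wide tree~$t$, from the root down. The equation $t=C_{v_i}[\val(d_{v_i})]$ determines copies of the components of $\val(d_{v_i})$ in~$t$, which we call \emph{$i$-copies}. A component that contains a block has only one copy. So at most $\mu$ of the $i$-copies contain a block. Let $X_i$ be the set of inner~$p$ whose block lies within one $i$-copy, and let $X_{n+1}=\emptyset$. Then $|X_0|=2^H-1$.

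First we show that $|X_i\setminus X_{i+1}|\le c$. An $i$-copy of the $j$-th component is divided into smaller copies that belong to the nodes of the pattern~$u_j$ in the rule at~$v_i$. Each of them is an $(i+1)$-copy or a single node. At most $|u_j|$ different subtrees occur at their roots. The block of each $p\in X_i\setminus X_{i+1}$ contains such a root, and the subtree there occurs only once in~$t$. Summing over~$j$ gives the bound. Hence $|X_i|$ takes at least $(2^H-1)/c$ different values.

Next let $R$ be an $i$-copy, and let $X$ be the set of inner~$p$ whose block lies in~$R$. Consider inner words $p$ and~$p'$, where $p'$ is a child of~$p$. If $p\in X$ and $p'\notin X$, then the block of~$p'$ contains the root of an argument of~$R$. These arguments are different for different~$p'$, so there are at most $\theta$ such pairs. If $p\notin X$ and $p'\in X$, then the root of~$R$ is in the block of~$p$, below its first node, or it is the first node of the block of~$p'$. There are at most two such pairs. Therefore the indicator function of~$X$ is a signed sum of at most $\theta+3$ indicator functions of complete subtrees of the tree of inner words. These subtrees have sizes $2^k-1$ with $1\le k\le H$. So $|X_i|$ takes at most $(2H+1)^{\mu(\theta+3)}$ values.

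Thus $2^H-1\le c\,(2H+1)^{\mu(\theta+3)}$, which bounds~$H$.
\end{proof}

Let $b_0=a$ and $b_{h+1}=\beta(b_h,b_h)$. Let $L_1$ consist of the trees obtained from a tree over $\Omega$ and~$x_1$ by replacing all occurrences of~$x_1$ by the same~$b_h$. It is generated by the IO context-free tree grammar with the rules
\begin{gather*}
 S\to A(B(a)),\qquad A(x_1)\to f(A(x_1),A'(x_1))\ \ (f\in\Omega),\qquad A(x_1)\to x_1,\\
 B(x_1)\to B(\beta(x_1,x_1)),\qquad B(x_1)\to x_1 .
\end{gather*}
Since all symbols other than~$a$ are binary, $L_1$ is finitely $\{a\}$-ambiguous.

\begin{theorem}\label{thm:general}
No $\{a\}$-lexicalized gPMCFTG generates~$L_1$. Hence IO context-free tree grammars, gMCFTGs, and gPMCFTGs cannot be strongly lexicalized.
\end{theorem}

\begin{proof}
Suppose that $G$ is such a grammar. Say that a derivation \emph{shows}~$h$ if its value contains a downward path labeled $f\beta^ha$ with $f\in\Omega$. A derivation shows every number that one of its subderivations shows. A derivation in $\Der(G)$ shows at most one number. Choose $h$ such that there is no nonterminal for which $h$ is the only number shown by its derivations.

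Let $t\in L_1$ be $H$-wide with $s=b_h$, and let $d$ be a derivation of~$t$. Suppose that two disjoint subderivations show~$h$. By the choice of~$h$, one of them can be replaced by a derivation that shows another number. The result shows two numbers, which is impossible. So the nodes whose subderivations show~$h$ form a path from the root.

Consider a subderivation off this path, and a component of its value that contains~$a$. In~$t$, all ancestors of a node labeled in~$\Omega$ are labeled in~$\Omega$. If the component contained a symbol of~$\Omega$, it would therefore have one at its root, and the subderivation would show~$h$. So each copy of the component lies within an occurrence of~$b_h$, and the component contains~$a$ at most $2^h$ times. By~\eqref{eq:count}, the subderivation has at most $\mu2^h$ nodes.

This bound does not depend on~$H$. Merge derivations of at most that size into the rules of~$G$ in all possible ways, and keep the resulting rules that have at most one child. This gives a monic grammar that generates an $H$-wide tree for every~$H$, contradicting Lemma~\ref{lem:monic}.
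\end{proof}

\begin{example}
The language~$L_1$ has a lexicalized tower of height~2. Let $G_1$ have the rules
\[ \iota\colon S\to N(a),\qquad \rho_f\colon N(x_1)\to f(N(x_1),N'(a)),\qquad \rho_a\colon N(x_1)\to x_1, \]
where $f$ ranges over the binary symbols. All of them except~$\rho_a$ contain~$a$. To obtain~$G_2$, apply Lemma~\ref{lem:nonerasing} to the grammar for~$L_1$, rename each terminal~$f$ to~$\rho_f$, and put~$\iota$ on top of the patterns for~$S$. Every rule of~$G_2$ contains $\iota$ or some binary~$\rho_f$.
\end{example}

\section{Separation}\label{sec:sep}

As in~\cite{EMM}, we write $\cl{MCFT}$, $\cl{PMCFT}$, $\gcl{MCFT}$, and $\gcl{PMCFT}$ for the classes of languages of the four kinds of grammars. The grammars of width~0 give the class $\cl{PMRT}$, and the nonparallel ones among them give $\cl{MRT}$. The prefix ``1-'' restricts the multiplicity to~1. Two questions about these twelve classes are left open in~\cite{EMM}, and the next two theorems answer them. The first strengthens a result of~\cite[Section~5]{EF} for nonparallel grammars.

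\begin{theorem}\label{thm:mrt}
$\cl{MRT}\not\subseteq\gcl{1-PMCFT}$.
\end{theorem}

\begin{proof}
Let $L_2$ consist of all trees $\#(t,\bar t\,)$, where $t$ is a tree over $\Omega$ and a constant~$e$, and $\bar t$ is its copy over a disjoint barred alphabet. A nonterminal with two components generates the pairs $(t,\bar t\,)$, so $L_2\in\cl{MRT}$.

Suppose that a nonerasing grammar of multiplicity~1 generates~$L_2$. In any derivation, the nodes whose values contain~$\#$ form a path from the root. Let $v$ be a node off this path, with nonterminal~$B$. Its value is one connected pattern without~$\#$. So its terminals are all unbarred or all barred, and by symmetry we assume the former. Then $C_v=\#(C,\bar t\,)$, where $B$ occurs in~$C$ only. For every value~$u$ of~$B$ the tree $\#(C[u],\bar t\,)$ is in~$L_2$, so $|u|\le|C[u]|=|\bar t\,|$. Hence $B$ has finitely many values. Substituting the values of all such nonterminals into the rules gives a monic grammar for~$L_2$, contradicting Lemma~\ref{lem:monic}.
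\end{proof}

For the second question, let $L_3\in\cl{PMRT}$ be generated by the rules
\begin{gather*}
 S\to\#(P,Q),\qquad (P,Q)\to(a(P),a(Q)),\qquad (P,Q)\to(e,e),\\
 (P,Q)\to\bigl(\alpha(P,Q,P',Q'),\ \beta(P,Q,P',Q')\bigr).
\end{gather*}
We use the following trees of~$L_3$. Choose $H$ and distinct numbers $n_p\ge1$ as before. For inner~$p$ put
\[ P_p=a^{n_p}\alpha(P_{p1},Q_{p1},P_{p2},Q_{p2}),\qquad Q_p=a^{n_p}\beta(P_{p1},Q_{p1},P_{p2},Q_{p2}), \]
and otherwise $P_p=Q_p=a^{n_p}e$. Let $t=\#(P_\varepsilon,Q_\varepsilon)$. The \emph{height} of~$p$ is $H$ minus its length.

Suppose that a nonparallel nonerasing grammar~$G$ generates~$L_3$, and let $d$ be a derivation of~$t$. Let $c$ bound the total size of the patterns of a rule, and let $\theta\ge4$ bound the width. The idea is that $G$ must write out some chain $a^{n_q}$ many times, although it can keep only boundedly many chains equal.

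Give each terminal position of the rule at each node of~$d$ its own name, and evaluate~$d$. The name received by a node of~$t$ is its \emph{origin}. Since $G$ is nonparallel, a top-down induction shows that all occurrences of a component in~$C_v$ have the same named arguments. So nodes with the same origin have the same named subtree. Thus the origins form an acyclic graph whose unfolding is~$t$.

A \emph{region} is a single origin, or the set of origins in one component of some $\val(d_v)$. Its \emph{entry} is the origin of the root. Every origin of a region can be reached from the entry within the region, and every edge coming from outside ends in the entry. The edges that leave a region end in at most $\theta$ origins, its \emph{exits}. The rule at~$v$ partitions the region of a component into at most $c$ regions.

An origin \emph{lies over} the inner word~$p$ if its subtree has the form $a^if(P_{p1},Q_{p1},P_{p2},Q_{p2})$ with $f\in\{\alpha,\beta\}$. We call $f$ its \emph{color}. The word~$p$ is unique, because the numbers~$n_p$ are distinct. A \emph{fork} is an origin labeled $\alpha$ or~$\beta$. A \emph{$p$-chain} is a path of origins over~$p$ that consists of $n_p$ origins labeled~$a$, followed by a fork.

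\begin{lemma}\label{lem:many}
For every $m\ge1$ there is a number $h(m)$, depending only on $m$ and~$G$, with the following property. If a fork~$z$ lies over a word~$p$ of height at least~$h(m)$, then for some inner~$q$ strictly below~$p$ there are $m$ disjoint $q$-chains reachable from~$z$.
\end{lemma}

\begin{proof}
Take $h(1)=2$. Let $h=h(m)$, and let $p$ have height~$k$. We find $m+1$ chains if $k$ is large.

Let $R_0\supseteq R_1\supseteq\dots\supseteq\{z\}$ be the regions containing~$z$ in the successive partitions, where $R_0$ consists of all origins. Let $X_i$ be the set of words over which there is a fork of~$R_i$ reachable from~$z$. A path from~$z$ that leaves~$R_i$ cannot return, since it would close a cycle through the entry. So $X_i$ contains all words between $p$ and any of its elements. If a word is in~$X_i$ and an inner child of it is not, then an exit of~$R_i$ lies over that child. Hence $X_i$ arises from the set of inner words below~$p$ by removing at most $\theta$ complete subtrees, and $|X_i|$ takes at most $(k+1)^\theta$ values. It decreases from $2^k-1$ to~1. Considering the largest decrease, we find a region~$R$ with $z\notin R$ that has forks reachable from~$z$ over at least
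\[ \frac{2^k-2}{c\,(k+1)^\theta} \]
different words. Its entry~$y$ is reachable from~$z$, and it lies over an inner word~$p'$ strictly below~$p$.

Let $Y$ be the set of words over which $R$ has a fork. It contains all words between $p'$ and any of its elements. Call a word of~$Y$ \emph{spoilt} if an exit of~$R$ lies over it or over one of its descendants. At most $\theta k$ words are spoilt. If all words of~$Y$ of height at least~$h$ were spoilt, we would have $|Y|\le(\theta k+1)2^h$. For large~$k$ this is impossible. So $R$ has a fork~$z'$ over an unspoilt word of height at least~$h$. Every origin that is reachable from~$z'$ and lies over an inner word is then in~$R$. By induction, $R$ contains $m$ disjoint $q$-chains for some~$q$ strictly below~$p'$.

Finally, take a path from~$z$ through a $q$-chain whose origins over~$p'$ have the color that $y$ does not have. Such a path exists because every fork leads to both colors of both children. It avoids~$y$, so it never enters~$R$. Its $q$-chain is disjoint from the other~$m$.
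\end{proof}

\begin{lemma}\label{lem:few}
For every~$H$ there is a number~$n_0$ such that, if $n_q\ge n_0$, there are at most $\mu(\theta+1)$ disjoint $q$-chains.
\end{lemma}

\begin{proof}
Let $\pi$ erase the symbol~$a$. The \emph{type} of a node~$v$ of~$d$ consists of its nonterminal, $\pi(C_v)$, and $\pi(\val(d_v))$. The tree $\pi(t)$ depends only on~$H$. No component occurs twice on a path of~$C_v$, since all its occurrences have the same arguments. So the number of types is bounded in terms of $G$ and~$H$.

Take $m\ge1$ disjoint $q$-chains. Let $k(v)$ be the number of origins labeled~$a$ on the first chain that come from~$d_v$. It equals~$n_q$ at the root, and it is at most $c$ plus the sum of its values at the children of~$v$. Always passing to a child with the largest value, we meet arbitrarily many different values if $n_q$ is large. So for a suitable~$n_0$ there are a node~$v$ and a descendant~$v'$ of the same type with $k(v)>k(v')$. Let $I$ be the set of origins that come from~$d_v$ but not from~$d_{v'}$. All of them are labeled~$a$, because $\pi(\val(d_v))=\pi(\val(d_{v'}))$.

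The tree $t'=C_v[\val(d_{v'})]$ is in~$L_3$, and $\pi(t')=\pi(t)$. In a tree $C[u]$, consider the maximal sequence of $a$'s above a given node of $\pi(C[u])$. Its length is the sum of a contribution of~$C$, which depends only on $C$ and~$\pi(u)$, and a contribution of~$u$, which depends only on $\pi(C)$ and~$u$. Compare $t'$ with $t=C_v[\val(d_v)]=C_{v'}[\val(d_{v'})]$. Since the types agree, each such sequence of~$t$ is shortened in~$t'$ by exactly the number of its nodes with an origin in~$I$. The occurrences of the first $q$-chain are shortened. As $t'\in L_3$, all sequences that correspond to~$q$ are shortened. Hence each of the $m$ chains meets~$I$.

Each chain ends in a fork, so it has an edge that leaves~$I$. This edge ends in an exit of a region of~$v$ or in the entry of a region of~$v'$. There are at most $\mu\theta+\mu$ such origins, and the chains are disjoint.
\end{proof}

\begin{theorem}\label{thm:pmrt}
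$\cl{PMRT}\not\subseteq\gcl{MCFT}$.
\end{theorem}

\begin{proof}
Take $H=h(\mu(\theta+1)+1)$ and all $n_p\ge n_0$. Then Lemmas~\ref{lem:many} and~\ref{lem:few} contradict each other, so $L_3\notin\gcl{MCFT}$.
\end{proof}

\begin{corollary}\label{cor:diagram}
The inclusions between the twelve classes are exactly those that follow from the definitions and from $\cl{1-PMRT}\subseteq\gcl{1-MCFT}$.
\end{corollary}

\begin{proof}
The extra inclusion is noted in~\cite{EMM}. The following noninclusions are also given there:
\[ \cl{1-MCFT}\not\subseteq\cl{PMRT},\qquad \gcl{1-MCFT}\not\subseteq\cl{PMCFT},\qquad \cl{1-PMRT}\not\subseteq\cl{MCFT}. \]
Moreover, $\cl{1-PMCFT}\not\subseteq\gcl{MCFT}$. Indeed, the rules $S\to A(e)$, $A(x_1)\to A(A(x_1))$, and $A(x_1)\to a(x_1)$ generate $\{a^{2^n}e\mid n\ge0\}$. Any grammar for this language has width at most~1, so it is linear. If it were nonparallel, the language would be semi-linear~\cite[Section~7.1]{EMM}.

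Now let $X$ and~$Y$ be two of the classes such that $X\subseteq Y$ does not follow from the definitions. If only $Y$ restricts the multiplicity, use Theorem~\ref{thm:mrt}. If $Y$ restricts the parameters more than $X$ does, use one of the first two displayed noninclusions. Otherwise $X$ is parallel and $Y$ is not. If $Y$ is linear, use the third. If $Y$ is not linear, then $X$ contains $\cl{1-PMCFT}$ or $\cl{PMRT}$, neither of which is contained in~$Y$, or else $X=\cl{1-PMRT}$ and the extra inclusion applies.
\end{proof}

\section{Translation}\label{sec:trans}

An \emph{MCFT-transducer}~\cite[Section~9]{EMM} is like an MCFTG, except that each component is an input or an output component, and $S$ has one of each, of rank~0. The pattern for a component uses only components of the same kind. The set of generated pairs is an \emph{MCFT-transduction}. It is asked in~\cite{EMM} whether composition gives a proper hierarchy of these relations, and whether the functional ones are compositions of DMTs. Below we identify strings with monadic trees.

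\begin{theorem}\label{thm:re}
A tree relation is recursively enumerable if and only if it is the composition of two MCFT-transductions. Hence their composition hierarchy has exactly two levels.
\end{theorem}

\begin{proof}
MCFT-transductions are recursive~\cite[Sections~7.2 and~9]{EMM}, so their compositions are recursively enumerable. For the converse we use the classical encoding of computations by two context-free languages~\cite{BB}. Let $\tau$ be recursively enumerable, and let $\langle t\rangle$ be the prefix notation of~$t$. By simulating a Turing machine we obtain a string rewriting system that rewrites $\mathtt i\langle s\rangle\$$ to $\mathtt o\langle t\rangle\$$ if and only if $(s,t)\in\tau$. Write $u\vdash v$ if $u$ is rewritten to~$v$ in at most one step. With $u^R$ the reverse of~$u$, the languages $E=\{u\#v^R\#\mid u\vdash v\}$ and $F=\{u^R\#v\#\mid u\vdash v\}$ are context-free. Let
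\[ \tau_1=\{(s,\ \mathtt i\langle s\rangle\$\#w)\mid w\in F^*\},\qquad
   \tau_2=\{(w\,\mathtt o\langle t\rangle\$\#,\ t)\mid w\in E^*\}. \]
Both are MCFT-transductions. One nonterminal, with components of ranks 0 and~1, generates a tree together with its prefix notation. Further nonterminals, with one component of rank~1, generate $F^*$ or~$E^*$. The strings that link $s$ to~$t$ are exactly the strings $u_0\#u_1^R\#u_2\#\cdots u_{2k}\#$ with $\mathtt i\langle s\rangle\$=u_0\vdash u_1\vdash\dots\vdash u_{2k}=\mathtt o\langle t\rangle\$$. So $\tau_1$ followed by~$\tau_2$ is~$\tau$.
\end{proof}

The second question has a simple negative answer. Map $a^mb^ne$ to~$e$ if $m=n$, and to $a(e)$ otherwise. This function has a regular domain, and it is an MCFT-transduction because both cases are context-free. The inverse image of~$\{e\}$ is not regular, whereas inverse images under DMTs preserve regularity~\cite[Theorem~7.4]{EV}.

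\section{Conclusion}

Finite ambiguity suffices for strong lexicalization when subderivations are copied (Theorem~\ref{thm:parallel}). It does not suffice when parameters are copied (Theorem~\ref{thm:general}), unless the grammar may be replaced by a composition, and then it suffices throughout the macro tree transducer hierarchy (Theorem~\ref{thm:main}).

We do not claim that the height $2n+1$ is optimal. Our only lower bound is that height~1 is not enough for $n=1$. We have not optimized the multiplicity in Theorem~\ref{thm:parallel} either. The induction in Theorem~\ref{thm:main} needs a decomposition into first-order transducers, so it does not cover higher-order IO grammars without the safety restriction. It would also be of interest to characterize the finitely ambiguous gPMCFTGs that have a lexicalized gPMCFTG. Finally, the best-known open problem about these devices, the decidability of equivalence for deterministic macro tree transducers, is not resolved here.

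\end{document}
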